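\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Corollary~\ref{MainCor}}
\newtheorem*{mainB}{Corollary~\ref{AlphaCor}}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\load}{\operatorname{load}}

\title{Edge Lower Bounds for Critical Hypergraphs,\\ via Discharging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{$k$-critical} if it has no $(k-1)$-coloring without a
monochromatic edge, while all of its proper subhypergraphs do. We ask how few
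edges such a hypergraph on $n$ vertices can have when no edge has size 2.
Classical constructions have about $(k-2)n$ edges, and the best lower bound, due
to Kostochka and Stiebitz, is $(k-O(k^{2/3}))n$. We prove the lower bound
$(k-15)n$, which is best possible apart from the constant 15. For $r$-uniform
hypergraphs with $r$ large, we prove the lower bound $(k-2-r^{-1/2})n$ for every
$k$. So the optimal coefficient tends to $k-2$ as $r\to\infty$, uniformly in $k$.
Both bounds also hold for list critical hypergraphs. The proofs use discharging,
together with a counting argument for reducibility.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} $H$ consists of a finite vertex set $V(H)$ and a family of
\emph{edges}, each a set of at least two vertices. We write $\card{H}$ and
$\size{H}$ for the numbers of vertices and edges. An edge of size 2 is a
\emph{graph edge}, and $H$ is \emph{$r$-uniform} if all edges have size $r$. A
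vertex coloring is \emph{proper} if no edge is monochromatic, and $H$ is
\emph{$k$-critical} if it has no proper $(k-1)$-coloring but each of its proper
subhypergraphs has one. A lower bound on $\size{H}/\card{H}$ for $k$-critical
$H$ says that every hypergraph which is everywhere sparser than this bound can be
colored with $k-1$ colors.

For graphs, the search for such bounds began with Dirac and Gallai~\cite{Gallai}.
Kostochka and Yancey~\cite{KY} showed that for $k\ge4$ the least possible ratio
tends to $\frac k2-\frac1{k-1}$ as the order grows. Hypergraphs without graph
edges behave differently. For $k\ge3$ and $r\ge 3$, let
\[
\alpha(k,r)=\inf\left\{\size{H}/\card{H} : H \text{ is $k$-critical and $r$-uniform}\right\}.
\]
Lov\'asz~\cite{Lovasz}, Woodall~\cite{Woodall}, Seymour~\cite{Seymour}, and
Burstein~\cite{Burstein} proved that every 3-critical hypergraph satisfies
$\size{H}\ge\card{H}$, and in fact $\alpha(3,r)=1$. For larger $k$, constructions
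of Abbott and Hare~\cite{AH} give $\alpha(k,r)\le k-2$. Kostochka and
Ne\v{s}et\v{r}il~\cite{KN} showed that ratios below $k-2+\epsilon$ occur even with
arbitrarily large girth. In the other direction, the minimum degree gives only
$\alpha(k,r)\ge (k-1)/r$. Kostochka and Stiebitz~\cite{KS00} proved that every
$k$-critical hypergraph without graph edges satisfies
\[
\size{H}\ge\left(k-1-3(k-1)^{2/3}\right)\card{H}.
\]
To our knowledge, this has remained the best lower bound for large $k$; see the
survey~\cite{survey}. It leaves a gap of order $k^{2/3}$, and it is vacuous for
$k\le 28$, however large the edges are. Here we reduce the gap to 13 for all $k$
and $r$, and we show that it vanishes as $r\to\infty$. Table~\ref{tab:1} compares
the bounds for a few values of $k$.

Our approach resembles work of Cranston and Rabern~\cite{CR} on list critical
graphs. (See~\cite{Bradshaw} for recent progress on that problem.) They replaced a
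global averaging argument from~\cite{KS03} by discharging. Their rules repeatedly
delete, from an auxiliary bipartite graph, whatever can afford to settle its
charge. If the deletions cannot be completed, then what remains is a reducible
configuration. We make similar deletions in the incidence graph of a hypergraph. Their
reducibility lemmas rest on Gallai trees and on the Alon--Tarsi
theorem~\cite{AT}. These do not suffice here, since we must handle vertices whose
degree is far above the minimum. So we prove new reducibility lemmas. In them we
color in stages, starting with the vertices of high degree, as Kostochka and
Stiebitz did in~\cite{KS00}. Each stage uses the counting method of
Rosenfeld~\cite{Rosenfeld}, in the form given by Wanless and Wood~\cite{WW}.

Everything works for list coloring. A \emph{list assignment} $L$ gives each vertex
$v$ a set $L(v)$ of colors, and $H$ is \emph{$L$-colorable} if it has a proper
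coloring from these lists. We call $H$ \emph{$k$-list-critical} if it is not
$L$-colorable for some $L$ with lists of size $k-1$, but no proper subhypergraph
has this property. To treat both notions at once, call $H$ \emph{$q$-minimal} if
there is an $L$, with lists of size $q$, such that $H$ is not $L$-colorable but
$H-v$ is $L$-colorable for every vertex $v$. Here $H-v$ is formed by deleting $v$
and all edges that contain it. Every $k$-critical or $k$-list-critical hypergraph
is $(k-1)$-minimal.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{3}{c|}{Lower bounds} & Upper bound\\
\hline
$k$ & Minimum degree & KS~\cite{KS00} & Here & AH~\cite{AH}\\
\hline
28 & 9.0 & 0 & \textbf{13} & 26\\
65 & 21.3 & 16 & \textbf{50} & 63\\
126 & 41.6 & 50 & \textbf{111} & 124\\
217 & 72.0 & 108 & \textbf{202} & 215\\
1001 & 333.3 & 700 & \textbf{986} & 999\\
\hline
\end{tabular}
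\caption{Bounds on $\alpha(k,3)$. The last three columns are valid for every $r\ge3$.}
\label{tab:1}
\end{table}

Our main results are the following two corollaries.

\begin{mainA}
If $H$ is $k$-critical or $k$-list-critical and has no graph edges, then
\[\size{H}\ge (k-15)\card{H}.\]
\end{mainA}

\begin{mainB}
There is an absolute constant $r_0$ such that, for all $k\ge4$ and $r\ge r_0$,
\[k-2-\min\left\{r^{-1/2},\ 6kr^22^{-r}\right\}\ \le\ \alpha(k,r)\ \le\ k-2-4^{-r}.\]
\end{mainB}

So the known constructions are optimal up to an additive constant for every $r$,
and asymptotically optimal as $r$ grows. We do not determine $\alpha(k,r)$ exactly
for any fixed $k\ge4$ and $r\ge3$, and we have not tried to optimize 15.

\section{A bound for large edges via discharging}\label{sec:warmup}

We begin with a short argument, which is nearly sharp when $r$ is large compared
with $\log k$. It has the same shape as the proofs in
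Section~\ref{sec:discharging}. For $S\subseteq V(H)$ and $A\subseteq S$, let
$E_S(A)$ be the set of edges $e$ with $\emptyset\ne e\cap S\subseteq A$. We will
often assign each edge that meets $S$ to one of its vertices in $S$, which we call
its \emph{sponsor}. Given nonnegative integers $c(v)$, Hall's theorem lets us do
this with each $v$ sponsoring at most $c(v)$ edges, provided that
$\card{E_S(A)}\le\sum_{v\in A}c(v)$ for all $A\subseteq S$.

\begin{thm}\label{warmup}
Let $q\ge2$, $r\ge3$, and $\eta=6r^22^{-r}$. If $H$ is $q$-minimal and all of its
edges have size at least $r$, then $(1+\eta)\size{H}\ge(q-1)\card{H}$.
\end{thm}

\begin{proof}
Give each edge charge $1+\eta$, and start with $S=V(H)$. A nonempty set
$A\subseteq S$ may collect 1 from each edge of $E_S(A)$, and $\eta$ from each edge
that is contained in $S$ and meets $A$. While some $A$ can collect at least
$(q-1)\card{A}$ in this way, let it do so, and delete $A$ from $S$. An edge pays 1
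at most once and pays $\eta$ at most once. So we are done if $S$ becomes empty.

Suppose instead that we stop with $S\ne\emptyset$. We will color $H$ from the
lists $L$ that make it $q$-minimal, which is a contradiction. In each edge
contained in $S$, mark $r$ vertices. Let $m(v)$ be the number of times that $v$ is
marked, and let $y(v)=\eta m(v)/r$ and $c(v)=q-1-\floor{y(v)}$. Since the process
has stopped, every nonempty $A\subseteq S$ satisfies
\[
\card{E_S(A)}<(q-1)\card{A}-\sum_{v\in A}y(v)\le\sum_{v\in A}c(v).
\]
In particular, each $c(v)$ is positive. Choose sponsors, with each $v$ sponsoring
at most $c(v)$ edges.

Color $V(H)\setminus S$ properly, by minimality. Suppose that $v$ is uncolored and
that each edge it sponsors has a colored vertex. Then we can color $v$ so that
none of these edges is monochromatic, since there are at most $q-1$ of them.
Repeat this as long as possible, and let $Y$ be the set of vertices left
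uncolored. For each $v\in Y$ and each edge sponsored by $v$ that is not contained
in $Y$, delete from $L(v)$ the color of one colored vertex of that edge. Now only
edges contained in $Y$ can become monochromatic. Each $v\in Y$ sponsors at least
one such edge, so its list still has at least $q-(c(v)-1)=2+\floor{y(v)}$ colors.

We finish with Lemma~\ref{counting}, which is proved in
Section~\ref{sec:reducible}. Let $\beta=2-\frac2{r-1}$, and note that
$\beta^{r-2}\ge2^{r-2}/e$. For each edge contained in $Y$, require that its $r$
marked vertices are not monochromatic. The total cost at $v$ is at most
\[
m(v)\beta^{2-r}\le\frac{r\,y(v)}{\eta}\cdot 4e\,2^{-r}\le\frac{2y(v)}r\le(2-\beta)y(v).
\]
Since $1\le\beta\le2$, we have $\beta+(2-\beta)y(v)\le2+\floor{y(v)}$. So the
lemma completes the coloring.
\end{proof}

\section{An upper bound on \texorpdfstring{$\alpha(k,r)$}{alpha(k,r)}}

Theorem~\ref{warmup} gives $\alpha(k,r)\ge(k-2)(1-6r^22^{-r})$. Before improving
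this for large $k$, we show that for $k\ge4$ an error term is necessary, and that
it can be no better than exponentially small in $r$. The construction only
combines standard steps, in the style of~\cite{AH,Burstein,KN}, and we make no
claim of novelty for it.

Call a hypergraph \emph{$d$-light} if each edge can divide one unit of charge
among its vertices so that no vertex receives more than $d$. Every subhypergraph
$H'$ of a $d$-light hypergraph satisfies $\size{H'}\le d\card{H'}$.

\begin{lem}\label{square}
For each $s\ge2$, there is a $1$-light $s$-uniform hypergraph $F_s$ that is not
$2$-colorable and has at most $4^{s-1}$ vertices.
\end{lem}

\begin{proof}
The vertices are the empty word and all binary words that start with 0 and use
each letter fewer than $s$ times. There are at most $4^{s-1}$ of them. Call a word
$a_1\cdots a_n$ \emph{closed} if it starts with 0 and is not a vertex, but
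$a_1\cdots a_{n-1}$ is a vertex. Each closed word gives the edge
$\{a_1\cdots a_{i-1}:a_i=a_n\}$, which has size $s$.

Color the vertices with 0 and 1. By symmetry, assume that the empty word has color
0. Starting from the empty word, repeatedly append the color of the current word.
We reach a closed word, and its edge is monochromatic. To see that $F_s$ is
1-light, let the edge of a closed word give its charge to the prefix that comes
before its last run of equal letters. This prefix lies in the edge, and it
determines the closed word.
\end{proof}

Let $F$ be $s$-uniform, $d$-light, and not $j$-colorable. To \emph{attach} $F$ to
a set $B$ of $s-1$ vertices, add a new copy of $F$, along with the edge
$B\cup\{v\}$ for each vertex $v$ of the copy. Now $B$ is not monochromatic in any
proper $(j+1)$-coloring. Form $F^+$ from a set of $(j+1)(s-2)+1$ vertices by
attaching $F$ to each of its subsets of size $s-1$. By the pigeonhole principle,
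$F^+$ is not $(j+1)$-colorable. It is also $(d+1)$-light, since each edge
$B\cup\{v\}$ can give its charge to $v$.

\begin{prop}\label{upper}
For $k\ge4$ and $r\ge3$, we have $\alpha(k,r)\le k-2-4^{-r}$.
\end{prop}

\begin{proof}
The hypergraph $F_{r-1}^+$ is $(r-1)$-uniform, 2-light, and not 3-colorable. For
each of its edges $B$, attach $F_r$ to $B$ and then delete the edge $B$. The
result is $r$-uniform and not 3-colorable. Let $N=\card{F_r}$ and
$\theta=2/(2N+1)$, so $\theta\ge4^{-r}$. Each edge $B\cup\{v\}$ gives $1-\theta$
to $v$, and divides $\theta$ among $B$ in the proportions that $B$ used in
$F_{r-1}^+$. Each vertex in a copy of $F_r$ receives at most $2-\theta$ in all,
and each other vertex receives at most $2N\theta=2-\theta$. Now apply the
operation $F\mapsto F^+$ another $k-4$ times. We get a $(k-2-\theta)$-light
hypergraph that is not $(k-1)$-colorable, and we take a $k$-critical
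subhypergraph.
\end{proof}

\section{Discharging}\label{sec:discharging}

\subsection{Overview and Discharging Rules}

In the proof of Theorem~\ref{warmup}, each edge paid a surcharge $\eta$, which
bounded the degrees in the set $S$. A vertex must collect charge from about $k$
edges, so the surcharge costs about $\eta k$ per vertex. To lose only a constant,
we drop the surcharge and allow arbitrary degrees in $S$.

To cope with these degrees, we give each vertex of $S$ a weight, and we divide the
charge of each edge in proportion to the weights. Informally, vertices of high
degree get small weight, and they will be colored first. Consider an edge and its
heaviest vertex $u$. If the other vertices are much lighter, then $u$ receives
almost a whole unit. This pays for the one color that the edge may forbid at $u$.
Otherwise $u$ receives less, but some other vertex of the edge receives enough to
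have spare colors. Those spare colors let us make most such edges harmless to $u$.

Now we give the rules. Fix a target $D>0$. Each edge starts with charge 1, each
vertex starts with charge 0, and initially $S=V(H)$.
\begin{enumerate}
\item While some nonempty $A\subseteq S$ has $\card{E_S(A)}\ge D\card{A}$, divide
the charge on the edges of $E_S(A)$ equally among the vertices of $A$, and delete
$A$ from $S$.
\item Choose weights $w(v)>0$ for $v\in S$, and let $w(v)=0$ for $v\notin S$. Each
edge $e$ that meets $S$ gives each of its vertices $v$ the \emph{share}
$w(v)/\sum_{u\in e}w(u)$.
\end{enumerate}
For $v\in S$, let $\load(v)$ be the sum of the shares given to $v$. The deletions
in Rule 1 play the role of those in~\cite{CR}, and a similar choice of a minimal
set appears in~\cite{KR}. The weights for Rule 2 come from the next lemma, which
is a standard fact about matrix scaling~\cite{Sinkhorn}. Vertex weights are used
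in a related way for graphs of bounded maximum average degree in~\cite{GKKLP}.

\begin{lem}\label{weights}
Suppose that $c\colon S\to\mathbb{R}$ satisfies
$\card{E_S(A)}<\sum_{v\in A}c(v)$ for all nonempty $A\subseteq S$. Then we can
choose the weights so that $\load(v)\le c(v)$ for all $v\in S$.
\end{lem}

\begin{proof}
For $y\in(-\infty,0]^S$, let
\[
f(y)=\sum_{e\cap S\ne\emptyset}\log\Big(\sum_{v\in e\cap S}\exp(y_v)\Big)-\sum_{v\in S}c(v)y_v.
\]
Let $A_t=\{v\in S:y_v\le-t\}$. The term for an edge $e$ is at least
$\max_{v\in e\cap S}y_v$, so
\[
f(y)\ge\int_0^\infty\Big(\sum_{v\in A_t}c(v)-\card{E_S(A_t)}\Big)\,dt\ge\gamma\max_v|y_v|
\]
for some constant $\gamma>0$. Thus $f$ attains its minimum at some point $y$. We
are free to decrease each coordinate, so $\partial f/\partial y_v\le0$ at this
point. With $w(v)=\exp(y_v)$, this derivative equals $\load(v)-c(v)$.
\end{proof}

\subsection{Analyzing the Discharging and the Main Result}

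If Rule 1 deletes every vertex, then $\size{H}\ge D\card{H}$. Otherwise we show
that $S$ is reducible, using Lemmas~\ref{triples} and~\ref{largeedges}.

\begin{thm}\label{main}
Let $H$ be a $q$-minimal hypergraph.
\begin{enumerate}
\item[(a)] If $H$ has no graph edges, then $\size{H}\ge(q-14)\card{H}$.
\item[(b)] If $H$ is $r$-uniform and $r\ge r_0$, then
$\size{H}\ge(q-1-r^{-1/2})\card{H}$.
\end{enumerate}
Here $r_0$ is an absolute constant.
\end{thm}

Before proving the theorem, we record its consequences. Part (a), with $q=k-1$,
gives the first.

\begin{cor}\label{MainCor}
If $H$ is $k$-critical or $k$-list-critical and has no graph edges, then
\[\size{H}\ge (k-15)\card{H}.\]
\end{cor}

Part (b), Theorem~\ref{warmup}, and Proposition~\ref{upper} together give the
second.

\begin{cor}\label{AlphaCor}
There is an absolute constant $r_0$ such that, for all $k\ge4$ and $r\ge r_0$,
\[k-2-\min\left\{r^{-1/2},\ 6kr^22^{-r}\right\}\ \le\ \alpha(k,r)\ \le\ k-2-4^{-r}.\]
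\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be a list assignment that makes $H$ $q$-minimal. Take $D=q-14$ in (a) and
$D=q-1-r^{-1/2}$ in (b). We may assume that $D>0$. If the bound fails, then Rule 1
stops with $S\ne\emptyset$, and
\begin{equation}\label{stuck}
\card{E_S(A)}<D\card{A}\qquad\text{for all nonempty }A\subseteq S.
\end{equation}
By minimality, $V(H)\setminus S$ has a proper coloring from $L$. We get a
contradiction by extending it to $H$.

In (b), Lemma~\ref{weights} gives weights with $\load(v)\le D$ for all $v\in S$.
Now Lemma~\ref{largeedges} extends the coloring.

In (a), use~\eqref{stuck} to choose sponsors, with each vertex of $S$ sponsoring
at most $D$ edges. Shrink each edge that meets $S$ to three of its vertices,
keeping its sponsor. It suffices to make the shrunken edges non-monochromatic.
After shrinking, each edge of $E_S(A)$ has its sponsor in $A$. So
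Lemma~\ref{weights} applies with $c(v)=D+\frac12$, and it gives
$\card{L(v)}\ge\load(v)+13.5$ for all $v\in S$. Now Lemma~\ref{triples} extends
the coloring.
\end{proof}

The last paragraph also proves a local statement, if we take $S=V(H)$ and
$c(v)=d(v)+\frac12$. It resembles the Alon--Tarsi theorem, but it needs no
condition on Eulerian subgraphs.

\begin{cor}
Let $H$ have no graph edges. Assign each edge to one of its vertices, and let
$d(v)$ be the number of edges assigned to $v$. If $\card{L(v)}\ge d(v)+14$ for all
$v$, then $H$ is $L$-colorable.
\end{cor}

\section{Reducible Configurations}\label{sec:reducible}

In this section we prove the three lemmas used above. The first lets us color many
vertices at once. Suppose that some vertices are already colored, and let $Y$ be a
set of uncolored vertices, called a \emph{batch}. Fix $\beta\ge1$. We allow three
kinds of \emph{requirements}. Each involves only vertices that are colored or lie
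in $Y$, and each has a \emph{cost} at its vertices in $Y$.
\begin{enumerate}
\item[(R1)] A given set of $s\ge3$ vertices of $Y$ is not monochromatic. This
costs $\beta^{2-s}$ at each of these vertices.
\item[(R2)] A given set of three vertices, at least two of them in $Y$, is not
monochromatic. This costs $1/\beta$ at each of its vertices in $Y$.
\item[(R3)] In a given family of $m$ pairs of vertices, each meeting $Y$, the
monochromatic pairs use at most $p$ colors. Here $p\ge1$, and pairs may be
repeated. Each pair costs $\binom{m-1}{p}\beta^{-p}$ at each of its vertices in
$Y$.
\end{enumerate}
The proof follows~\cite{Rosenfeld,WW}.

\begin{lem}\label{counting}
If for each $v\in Y$ the size of $L(v)$ is at least $\beta$ plus the total cost at
$v$, then $Y$ can be colored from $L$ so that all requirements hold.
\end{lem}

\begin{proof}
For $W\subseteq Y$, call a coloring of $W$ from $L$ \emph{good} if, together with
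the colors already present, it violates no requirement. Let $Z(W)$ be the number
of good colorings, so $Z(\emptyset)=1$. We show by induction on $\card{W}$ that
$Z(W)\ge\beta Z(W-v)$ for all $v\in W$, which proves the lemma. By the induction
hypothesis,
\[
Z(W\setminus J)\le\beta^{1-\card{J}}Z(W-v)\qquad\text{whenever }v\in J\subseteq W.
\]

There are $\card{L(v)}Z(W-v)$ colorings of $W$ that are good on $W-v$. We bound
the number of these that are not good. Each has a violation involving $v$. For
each possible violation, we name a set $J\subseteq W$ containing $v$ whose colors
are then determined by the remaining colors. Such a violation accounts for at most
$Z(W\setminus J)$ colorings.

For (R1), let $J$ consist of $v$ and $s-2$ other vertices of the set. For (R2),
let $J$ consist of $v$ and one other vertex of the set that lies in $Y$. A
violation of (R3) consists of $p+1$ monochromatic pairs with distinct colors. These
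pairs are disjoint, and one of them contains $v$. Given that pair, there are at
most $\binom{m-1}p$ choices for the others. Let $J$ consist of $v$ and one vertex
of $Y$ from each of the other $p$ pairs.

So the number of colorings that are not good is at most $Z(W-v)$ times the total
cost at $v$. The inequality $Z(W)\ge\beta Z(W-v)$ follows.
\end{proof}

In the next two lemmas, $S$ is a set of vertices with weights, shares, and loads
as in Rule 2, and the vertices outside $S$ are already colored. Repeated edges are
allowed. We call $S$ \emph{reducible} if it can be colored from its lists so that
no edge meeting $S$ is monochromatic. The \emph{level} of $v\in S$ is
$\floor{\log_2w(v)}$, and vertices outside $S$ have level $-\infty$.

\begin{lem}\label{triples}
If every edge that meets $S$ has size $3$, and $\card{L(v)}\ge\load(v)+13.5$ for
all $v\in S$, then $S$ is reducible.
\end{lem}

\begin{proof}
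We color the levels in increasing order, each as one batch, with $\beta=8$. Write
each edge that meets $S$ as $\{u,a,b\}$ with $w(u)\ge w(a)\ge w(b)$, and call $u$
its \emph{top}. Its \emph{gap} is the level of $u$ minus the level of $a$. An edge
with positive gap \emph{blocks} a color at $u$ if both $a$ and $b$ get that color.
For $1\le g<\infty$, the edges with top $u$ and gap $g$ form a \emph{bundle}. For
a bundle with $m$ edges, let
\[
p=\floor{m/3}+1\quad\text{if }g=1,\qquad\qquad p=\max\{g,\ceil{m/2}\}\quad\text{if }g\ge2.
\]

When we reach a level, we delete all blocked colors from the lists of its
vertices. For each edge of gap 0 whose top is at this level, we require by (R2)
that the edge is not monochromatic. For each bundle whose vertices $a$ are at this
level, we require by (R3), applied to the pairs $\{a,b\}$, that the bundle blocks
at most $p$ colors. If we succeed at every level, then no edge is monochromatic.

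First we check that each edge costs a vertex $v$ of the batch no more than its
share. For an edge of gap 0, the cost is $1/8$ and the share exceeds $1/5$. For an
edge in a bundle of gap $g$, the share of $v$ is at least
$1/(2^{g+1}+4)\ge2^{-g-2}$. The cost is 0 if $m\le p$, and otherwise it is at most
$2^{m-2}8^{-p}$. If $g=1$, then $m\le3p-1$, so the cost is at most $2^{-3}$. If
$g\ge2$, then $m\le2p$ and $p\ge g$, so the cost is at most
$2^{-p-2}\le2^{-g-2}$.

Next we count the colors blocked at a vertex $u$. An edge of infinite gap blocks
at most one color, and it gives $u$ the share 1. An edge of finite gap $g\ge1$
gives $u$ a share of at least $1-\delta_g$, where $\delta_g=4/(2^g+4)$. So the
number of colors blocked by a bundle exceeds the sum of its shares to $u$ by at
most
\[
\min\{m,p\}-m(1-\delta_g).
\]
For $g=1$, this excess is at most 1. For $g\ge2$ and $p=g$, it is at most
$g\delta_g$. For $g\ge2$ and $p>g$, we have $m\ge5$ and $p\le(m+1)/2$. So the
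excess is at most $1/2$ when $g=2$ and at most 0 when $g\ge3$; again it is at most
$g\delta_g$. Hence the total excess at $u$ is at most
\[
1+\sum_{g\ge2}\frac{4g}{2^g+4}\le1+1+1+\frac45+\frac59+\frac6{17}+\sum_{g\ge7}\frac{4g}{2^g}<5.5.
\]

The edges that block colors at $u$ cost nothing at $u$. So after the deletions,
the size of the list of $u$ exceeds the total cost at $u$ by at least
$13.5-5.5=8$. Thus Lemma~\ref{counting} applies at every level.
\end{proof}

Lemma~\ref{triples} needs spare colors at every vertex. When the edges are large,
we can do without them at many vertices. We use a second deletion process to find
a set $X$ of vertices that save enough to pay for their own spare colors. All
other vertices are colored greedily.

\begin{lem}\label{largeedges}
There is an $r_0$ such that the following holds for all $r\ge r_0$. If every edge
that meets $S$ has size $r$, and $\card{L(v)}\ge\load(v)+1+r^{-1/2}$ for all
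$v\in S$, then $S$ is reducible.
\end{lem}

\begin{proof}
We assume throughout that $r$ is large. Let
\[
\epsilon=r^{-1/2},\qquad\lambda=\ceil{\log_2r},\qquad\tau=\frac1{20\lambda^2},\qquad\beta=\lambda^3,\qquad M=\lambda^4.
\]
For an edge $e$ that meets $S$, list its vertices as $v_1,\ldots,v_r$ in order of
nonincreasing weight. Let $x_1\ge\cdots\ge x_r$ be their shares, and let
$\delta=1-x_1$. Note that $x_r\le\delta/(r-1)$. The \emph{value} of $v_i$ in $e$
is $\mu_i$, where $\mu_1=\min\{x_1,\sqrt\delta\}$ and $\mu_i=x_i$ for $i\ge2$. For
$T\subseteq e$, write $x(T)$ and $\mu(T)$ for the total share and the total value
of $T$.

Given $X\subseteq S$, call $e$ \emph{active} if at least one of the following
holds.
\begin{enumerate}
\item[(A1)] We have $v_1\in X$ and $x_1\ge\tau$, and some $i\in\{2,\ldots,r-1\}$
has $v_i\in X$ and $x_i\ge\delta/r^2$.
\item[(A2)] Some level contains $\lambda$ vertices of $e\cap X$, each with share
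at least $r^{-4}$.
\end{enumerate}
Start with $X=S$. While some $v\in X$ has total value less than $M$ in the active
edges, delete $v$ from $X$. An inactive edge never becomes active again. From now
on, $X$ and ``active'' refer to the end of this process. Let $D(e)$ be the set of
vertices of $e$ that were deleted while $e$ was still active. For each $v$, the
total value of $v$ in the edges $e$ with $v\in D(e)$ is less than $M$.

We color the levels in increasing order. Within a level, we first color the
vertices outside $X$, one at a time, and then color the vertices of $X$ as one
batch.

\medskip\noindent\emph{Inactive edges.}
Let $e$ be inactive. If $e\not\subseteq S$, let $F(e)=e\setminus S$. Otherwise,
let $F(e)$ consist of the vertices of $e$ that are colored in the first step that
colors any vertex of $e$. We claim that
\begin{equation}\label{claim}
x(F(e))\le\frac\epsilon M\,\mu\big(D(e)\setminus F(e)\big).
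\end{equation}
This is clear if $e\not\subseteq S$, so assume that $e\subseteq S$. Write $F=F(e)$
and $D=D(e)$, and let $T=e\setminus D$. Both (A1) and (A2) fail with $T$ in place
of $X$. The set $F$ is either a single vertex or a subset of $T$. It lies in the
lowest level of $e$, so each of its vertices has share at most $2\delta/(r-1)$. In
particular, $v_1\notin F$ if $x_1\ge\tau$. We consider three cases.

Suppose first that $v_1\in T$ and $x_1\ge\tau$. Since (A1) fails,
$x(T-v_1)\le\delta/r+\delta/(r-1)\le3\delta/r$. So $x(F)\le3\delta/r$ and
$\mu(D\setminus F)\ge\delta-6\delta/r\ge\delta/2$, which gives~\eqref{claim}.

Suppose next that $v_1\in D$ and $\delta<r^{-3/2}$. Now $\mu_1=\sqrt\delta$ and
$x(F)\le\delta\le r^{-3/4}\mu_1$, which gives~\eqref{claim}.

In the remaining case, $\delta\ge r^{-3/2}$, and either $v_1\in D$ or $x_1<\tau$.
Since (A2) fails,
\[
x(F)\le\frac{2\lambda\delta}{r-1}+r^{-3}\le\frac{3\lambda\delta}r.
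\]
If $x_1\ge\tau$, then $v_1\in D$, so $\mu(D)\ge\mu_1\ge\tau\delta$. If $x_1<\tau$,
then all values in $e$ equal the corresponding shares. The vertices with share at
least $r^{-4}$ occupy at most $4\lambda+1$ levels. Since (A2) fails, we get
$x(T)\le(4\lambda+1)\lambda\tau+r^{-3}\le1/2$, and so
$\mu(D)\ge1/2\ge\tau\delta$. Either way,
$\mu(D\setminus F)\ge\tau\delta-3\lambda\delta/r\ge\tau\delta/2$, which again
gives~\eqref{claim}.

In each inactive edge $e$, move the shares of $F(e)$ to $D(e)\setminus F(e)$, in
proportion to the values. By~\eqref{claim}, each vertex of $S\setminus X$ gains at
most $\epsilon$ in total, and vertices of $X$ gain nothing. For $v\in X$, let
$\sigma(v)$ be the sum of its shares in active edges. The inactive edges now give
at most $\card{L(v)}-1$ to each $v\in S\setminus X$, and at most
$\card{L(v)}-1-\sigma(v)$ to each $v\in X$. Round these bounds up and apply Hall's
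theorem. This gives each inactive edge $e$ a sponsor in $e\setminus F(e)$, with
each $v\in S\setminus X$ sponsoring at most $\card{L(v)}-1$ edges and each
$v\in X$ sponsoring at most $\card{L(v)}-\sigma(v)$ edges.

The sponsor of $e$ is colored strictly after $F(e)$. When its turn comes, we delete
from its list the color of one vertex of $F(e)$. This takes care of all inactive
edges. Each $v\in S\setminus X$ keeps at least one color, and we will place no
other restriction on it. Each $v\in X$ keeps at least $\sigma(v)$ colors.

\medskip\noindent\emph{Active edges.}
If $e$ satisfies (A2), then we require by (R1) that the $\lambda$ vertices in (A2)
are not monochromatic. The cost at each of them is $\beta^{2-\lambda}\le r^{-4}/2$,
which is at most half of its share.

Otherwise $e$ satisfies (A1). Let $u=v_1$, $a=v_i$, and $b=v_r$. Note that
$u,a\in X$, and that $b$ is colored either before $a$ or in the same batch as $a$.
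Let $g$ be the level of $u$ minus the level of $a$. If $g=0$, then we require by
(R2) that $\{u,a,b\}$ is not monochromatic. The vertices of this triple in the
batch have shares at least $\tau/2$. So the cost $1/\beta$ is again at most half
of the share.

Group the remaining edges into bundles according to $u$ and $g\ge1$. As before,
such an edge blocks a color at $u$ if $a$ and $b$ both get that color, and we
delete blocked colors from the list of $u$. For a bundle with $m$ edges, let
$p=\max\{g+\lambda,\ceil{\tau m/4}\}$. When we color the batch containing its
vertices $a$, we require by (R3) that the bundle blocks at most $p$ colors. A
vertex of $\{a,b\}$ in this batch has share at least $\tau2^{-g-1}$. Its cost is
at most
\[
\Big(\frac{3m}{p\beta}\Big)^p\le\Big(\frac{12}{\tau\beta}\Big)^p\le2^{-p}\le2^{-g-\lambda}\le\tau2^{-g-2},
\]
which is at most half of its share.

It remains to count blocked colors. For each edge of a bundle, credit $u$ with
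$x_1-\mu_1/2$, which is at least $\tau/2$. If $p>g+\lambda$, then $p\le\tau m/2$,
so the credit covers all colors blocked by the bundle. Suppose instead that
$p=g+\lambda$. By (A1), each edge of the bundle has
$\delta\le r^2x_i\le r^22^{1-g}$. So its credit falls short of 1 by
\[
\delta+\mu_1/2\le\min\{1,2\sqrt\delta\}\le\min\{1,3r2^{-g/2}\}.
\]
The bundle blocks at most $\min\{m,p\}$ colors. Summing over all bundles at $u$,
the number of blocked colors exceeds the total credit by at most
\[
\sum_{g\ge1}(g+\lambda)\min\{1,3r2^{-g/2}\}=O(\lambda^2).
\]

Finally, fix $v\in X$, and consider an active edge in which $v$ has share $x$ and
value $\mu$. This edge accounts for at most $x-\mu/2$ at $v$, either as credit or
as cost, since $\mu\le x$. The total value of $v$ in active edges is at least $M$.
So when we color the batch containing $v$, the size of its list exceeds its total
cost by at least $M/2-O(\lambda^2)\ge\beta$. Thus Lemma~\ref{counting} applies to
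every batch, and no edge that meets $S$ is monochromatic.
\end{proof}

\end{document}
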